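# A short proof of the second main theorem for arbitrary families of moving hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Quang's second main theorem for meromorphic maps and arbitrary families of slowly moving hypersurfaces. Earlier proofs use the Evertse–Ferretti theory of Chow and Hilbert weights, or the Dethloff–Tan filtration. We replace both by a count of monomials in a free module. The only tools are the basic facts of Nevanlinna theory, the Nullstellensatz and elementary dimension theory.

## 1. Introduction

### The theorem

Let $f:\mathbb C^m\to\mathbb P^N(\mathbb C)$ be a nonconstant meromorphic map with reduced representation $\mathbf f=(f_0,\dots,f_N)$ and characteristic function $T_f(r)$. Write $N_g(r)$ for the counting function of the zeros of a meromorphic function $g$. All estimates in $r$ hold outside a set of finite Lebesgue measure. A meromorphic function $a$ is *small* if $T(r,a)=o(T_f(r))$.

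Let $Q_1,\dots,Q_q$ be forms in $x_0,\dots,x_N$ of degrees $d_j\ge1$, with small coefficients and with $Q_j(\mathbf f)\not\equiv0$. Let $K$ be the field generated over $\mathbb C$ by the ratios of the nonzero coefficients of each $Q_j$. All its elements are small.

The forms $G\in K[x_0,\dots,x_N]$ with $G(\mathbf f)\equiv0$ generate a homogeneous prime ideal $I$. Fix finitely many forms generating $I$. Let $V_z\subset\mathbb P^N(\mathbb C)$ be their zero set when their coefficients are evaluated at $z$. Quang [Q2] defines the *algebraic dimension* and the *distributive constant* by

$$
n_f=\dim V_z,\qquad
\Delta_f=\max_{\varnothing\ne\Gamma\subset\{1,\dots,q\}}
\frac{\#\Gamma}{n_f-\dim\big(V_z\cap\bigcap_{j\in\Gamma}\{Q_j(z)=0\}\big)}
$$

for generic $z$. Here $\dim\varnothing=-\infty$, so an empty intersection contributes $0$.

**Theorem** ([Q2, Theorem 1.1]). *For every $\varepsilon>0$,*

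$$
\big(q-\Delta_f(n_f+1)-\varepsilon\big)\,T_f(r)\le\sum_{j=1}^q\frac1{d_j}N_{Q_j(\mathbf f)}(r).
$$

The statement in [Q2] also assumes that $f$ has finite algebraic degree over $K$. We do not need this assumption.

### Previous results and proofs

For fixed hypersurfaces in general position the theorem is due to Ru [R2, R3], who used the methods of Corvaja–Zannier [CZ] and Evertse–Ferretti [EF1, EF2]. Dethloff and Tan [DT1, DT2] treated moving hypersurfaces in general position. I know of three routes to the full theorem.

1. Quang [Q2] maps each fibre $V_z$ onto an auxiliary variety. He applies the Evertse–Ferretti inequality between Hilbert and Chow weights, and their lower bound for the Chow weight. A specialization argument then compares bases over $K$ with bases on the fibres.
2. Quang and Chi [QC, §3] shorten the reduction by quoting a Chow weight bound that already contains the distributive constant. They keep the Hilbert weight inequality and the specialization argument. They state the theorem without the degree assumption and obtain explicit truncation levels.
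3. The final remark of [Q2] indicates a proof through the filtration of [DT2]. That method needs a stabilization theorem for a family of ideals, and an asymptotic analysis showing that most quotients of the filtration have the same dimension.

### What is new

The contribution is the proof. Like the earlier proofs, it finds bases of forms that vanish to high order, on average, along the hypersurfaces nearest to $f(z)$. The new step is to write these bases down directly (Lemma 1). Up to a part of lower order, the coordinate ring is free over a system of parameters, and in a free module all parameters occur equally often by symmetry.

This algebra is the classical computation of a multiplicity as a rank, but I have not seen it used for this purpose. It removes Chow forms, Chow and Hilbert weights, filtrations, auxiliary varieties and the specialization of bases.

The other two lemmas are short versions of known arguments, and we prove them in full. Lemma 2 is Quang's method of replacing hypersurfaces [Q1, Q2]. We use equally spaced indices, so one Riemann sum does the work of the product inequality in [Q2, §3] or the generalized Chebyshev inequality of [HL]. Lemma 3 is Cartan's Wronskian argument [C], in the form of [V, R1, F], combined with Steinmetz's device for moving targets [S, RS].

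No second main theorem is quoted. Section 5, which is not needed for the Theorem, shows that the same proof gives truncated counting functions.

## 2. Set-up

### Analytic facts

Write $\langle\varphi\rangle$ for the mean of $\varphi$ over the sphere $\|z\|=r$, and put $\|\mathbf f\|=\max_i|f_i|$. Then $T_f=\langle\log\|\mathbf f\|\rangle+O(1)$, and $T_f\to\infty$.

Besides the elementary properties of $T(r,\cdot)$, we use Jensen's formula and the lemma on the logarithmic derivative [Vi, NO]. For a nonzero meromorphic function $g$ on $\mathbb C^m$ and a multi-index $\alpha$, these say

$$
\langle\log|g|\rangle=N_g-N_{1/g}+O(1),\qquad
\big\langle\log^+|\partial^\alpha g/g|\big\rangle=o(T(r,g))+O(1).
$$

### Normalization

Write $n=n_f$ and $\Delta=\Delta_f$. We may assume $q>\Delta(n+1)$, since otherwise there is nothing to prove.

Divide each $Q_j$ by one of its nonzero coefficients and raise it to the power $d/d_j$, where $d=d_1\cdots d_q$. This changes $N_{Q_j(\mathbf f)}/\deg Q_j$ by $o(T_f)$ and does not change the zero set of $Q_j(z)$ for generic $z$. Keeping $K$ fixed, we may therefore assume that all $Q_j$ lie in $K[x]$ and have degree $d$.

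### Geometry over $K$

Let $X\subset\mathbb P^N(\overline K)$ be the zero set of $I$, and put $X_\Gamma=X\cap\bigcap_{j\in\Gamma}\{Q_j=0\}$.

The coefficients of the $Q_j$ and of the generators of $I$ generate a countable field $k$ over $\mathbb Q$. For $z$ outside countably many proper analytic sets, evaluation at $z$ is a field embedding $k\to\mathbb C$. The zero set of a system of forms over $k$ has the same dimension over every algebraically closed extension of $k$. Hence

$$
\dim X=n,\qquad \#\Gamma\le\Delta\,(n-\dim X_\Gamma)\quad\text{whenever }X_\Gamma\neq\varnothing. \tag{1}
$$

Put

$$
R_u=(K[x]/I)_{du},\qquad R=\bigoplus_{u\ge0}R_u,\qquad H(u)=\dim_KR_u .
$$

Then $R$ is a graded domain of Krull dimension $n+1$, with $R_0=K$ and $Q_j\in R_1$. Substituting $\mathbf f$ identifies each $R_u$ with a $K$-vector space of meromorphic functions, so we write $G$ for $G(\mathbf f)$.

If finitely many elements $P_s\in R_1$ have no common zero on $X$, the Nullstellensatz gives

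$$
R_u=\sum_sP_sR_{u-1}\quad\text{for all large }u. \tag{2}
$$

### Proximity

Write $\varphi\lesssim\psi$ if $\varphi\le\psi+\eta$ off a proper analytic set, where $\eta$ is a finite sum of functions $\big|\log|a|\big|$ with $a\in K^*$. Positive constants are of this form, and $\langle\eta\rangle=o(T_f)$. Write $\varphi\approx\psi$ if $\varphi\lesssim\psi\lesssim\varphi$.

For $0\ne G\in R_u$, the triangle inequality gives $\log|G|\lesssim du\log\|\mathbf f\|$. Therefore

$$
\lambda(G):=\log^+\frac{\|\mathbf f\|^{du}}{|G|}\ \approx\ du\log\|\mathbf f\|-\log|G|. \tag{3}
$$

The following rules, for nonzero homogeneous elements of $R$, are immediate.

- **(a)** $\lambda(G)\ge0$.
- **(b)** $\lambda(GG')\gtrsim\lambda(G)+\lambda(G')$.
- **(c)** $\lambda(\sum_i G_i)\gtrsim\min_i\lambda(G_i)$, if the $G_i$ have the same degree and nonzero sum.
- **(d)** $\min_i\lambda(f_i^{du})=0$, the minimum being over the $f_i\not\equiv 0$.

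## 3. Three lemmas

**Lemma 1.** *Let $P_0,\dots,P_n\in R_1$ have no common zero on $X$. Then all $P_s$ are nonzero, and for every large $u$ there is a $K$-basis $B$ of $R_u$ with*

$$
w(u)\sum_{s=0}^n\lambda(P_s)\lesssim\sum_{G\in B}\lambda(G),
\qquad\text{where}\quad w(u)\sim\frac{uH(u)}{n+1}\quad\text{as }u\to\infty .
$$

*Proof.* Let $A=K[P_0,\dots,P_n]\subset R$. By (2), there is $v$ such that $R_u=A_{u-v}R_v$ for all $u\ge v$. So $R$ is a finite $A$-module. Hence $\dim A=n+1$, and the $P_s$ are algebraically independent over $K$.

Let $E$ be a maximal $A$-linearly independent subset of a $K$-basis of $R_v$, and put $F=\bigoplus_{e\in E}Ae\subset R$. By maximality, each vector of that basis is carried into $F$ by some nonzero element of $A$. The product $h$ of these elements satisfies $hR_v\subset F$. Since $F$ is graded, we may replace $h$ by a nonzero homogeneous component, say of degree $c$. Multiplication by $h$ then embeds $R_u$ in $F_{u+c}$ for every $u\ge v$.

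The space $F_u$ has the $K$-basis

$$
e\,P_0^{a_0}\cdots P_n^{a_n}\qquad(e\in E,\quad a_0+\dots+a_n=u-v), \tag{4}
$$

which has $b(u)=\#E\cdot\binom{u-v+n}{n}$ elements. Thus $b(u)\le H(u)\le b(u+c)$, and so $b(u)\sim H(u)$.

By symmetry, the exponents of any one $P_s$ in the list (4) add up to

$$
w(u)=\frac{(u-v)\,b(u)}{n+1}.
$$

Complete the list (4) to a basis $B$ of $R_u$, and apply (a) and (b) to each element. ∎

**Lemma 2.** *For each permutation $\tau$ of $\{1,\dots,q\}$ there are $P_0,\dots,P_n\in R_1$, with no common zero on $X$, such that*

$$
\sum_{j=1}^q\lambda(Q_j)\lesssim\Delta\sum_{s=0}^n\lambda(P_s)
$$

*on the set where $\lambda(Q_{\tau(1)})\ge\dots\ge\lambda(Q_{\tau(q)})$.*

*Proof.* Renumber so that $\tau$ is the identity, and put $\lambda_j=\lambda(Q_j)$. For $0\le s\le n$ let

$$
k_s=\lfloor s\Delta\rfloor+1\le q,\qquad Y_s=X_{\{1,\dots,k_s\}}.
$$

Since $k_s>s\Delta$, (1) gives $\dim Y_s<n-s$. In particular $Y_n=\varnothing$.

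We choose the $P_s$ in turn so that $Z_s=X\cap\{P_0=\dots=P_{s-1}=0\}$ has dimension at most $n-s$. This holds for $Z_0=X$. Given $Z_s$, pick a point outside $Y_s$ on each of its components of dimension $n-s$. Let $P_s$ be a $\mathbb C$-linear combination of $Q_1,\dots,Q_{k_s}$ that vanishes at none of these finitely many points. It exists because each point excludes only a proper subspace of $\mathbb C^{k_s}$. Then $\dim Z_{s+1}\le n-s-1$. At the end, $Z_{n+1}=\varnothing$.

The $P_s$ are nonzero by Lemma 1. On the set where $\lambda_1\ge\dots\ge\lambda_q$, rules (a)–(c) give $\lambda_{k_s}\lesssim\lambda(P_s)$.

Since $Y_n=\varnothing$, (2) shows that every $f_i^{du}$ lies in $\sum_{j\le k_n}Q_jR_{u-1}$ for some large $u$. Rules (a)–(d) then give $\lambda_{k_n}\lesssim0$ on the same set.

Finally, the function $t\mapsto\lambda_{\lfloor t\rfloor+1}$ is nonincreasing. Cutting $[0,q)$ at $\Delta,2\Delta,\dots,n\Delta$, we get

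$$
\sum_{j=1}^q\lambda_j=\int_0^q\lambda_{\lfloor t\rfloor+1}\,dt
\le\Delta\sum_{s=0}^{n-1}\lambda_{k_s}+(q-n\Delta)\lambda_{k_n}
\lesssim\Delta\sum_{s=0}^n\lambda(P_s).\qquad∎
$$

**Lemma 3.** *Let $u\ge1$ and $\delta>0$, and let $\mathcal B$ be a finite nonempty set of $K$-bases of $R_u$. Then*

$$
\Big\langle\max_{B\in\mathcal B}\sum_{G\in B}\lambda(G)\Big\rangle\le(1+\delta)\,du\,H(u)\,T_f+o(T_f).
$$

*Proof. Step 1: passing from $K$ to $\mathbb C$.* Write $H=H(u)$ and fix a $K$-basis $G_1,\dots,G_H$ of $R_u$. Let $\Psi\subset K$ be the finite set consisting of $1$ and the coordinates, in this basis, of all elements of all $B\in\mathcal B$.

Let $U_p$ be the $\mathbb C$-span of the products of $p$ elements of $\Psi$. Since $1\le\dim U_p\le(p+1)^{\#\Psi}$, these dimensions cannot grow exponentially. So there is $p$ with $\dim U_{p+1}\le(1+\delta)\dim U_p$. Put

$$
\ell=\dim U_p,\qquad V=\bigoplus_{i=1}^H U_{p+1}G_i\subset R_u,\qquad M=\dim_{\mathbb C}V\le(1+\delta)\ell H .
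$$

For $B\in\mathcal B$, consider the products $aG$, where $a$ runs over a basis of $U_p$ and $G$ runs over $B$. They lie in $V$ and are linearly independent over $\mathbb C$. Complete them to a $\mathbb C$-basis $C_B$ of $V$. By (a) and (b),

$$
\ell\sum_{G\in B}\lambda(G)\lesssim\sum_{g\in C_B}\lambda(g). \tag{5}
$$

*Step 2: the Wronskian.* Fix a $\mathbb C$-basis $\mathbf g=(g_1,\dots,g_M)$ of $V$. At a point where $\mathbf g$ is holomorphic, the values of the rows $\partial^\alpha\mathbf g$ span $\mathbb C^M$, by Taylor's theorem and linear independence.

List these rows in order of nondecreasing $|\alpha|$. Keep each row that is not a combination of the earlier ones over the field of meromorphic functions. This gives $\alpha_1,\dots,\alpha_M$ with

$$
W=W(\mathbf g):=\det(\partial^{\alpha_k}g_i)\not\equiv0 .
$$

By this choice, Leibniz's rule and row operations give $W(\phi\mathbf g)=\phi^MW(\mathbf g)$ for every meromorphic $\phi$. A change of basis of $V$ multiplies $W$ by a nonzero constant. Hence

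$$
D_B:=\frac{W}{\prod_{g\in C_B}g}
=\text{const}\cdot\det\left(\frac{\partial^{\alpha_k}(g/G_1)}{g/G_1}\right)_{1\le k\le M,\ g\in C_B}.
$$

Each $g/G_1$ is a rational function over $K$ of the ratios $f_i/f_j$, so its characteristic is $O(T_f)$. The lemma on the logarithmic derivative gives $\langle\log^+|D_B|\rangle=o(T_f)$.

Also, $W$ is a polynomial in the entire functions $f_i$, finitely many $a\in K$, and their derivatives. The polar divisor of $\partial^\alpha a$ is at most $|\alpha|+1$ times that of $a$. Hence $N_{1/W}=o(T_f)$.

*Step 3: taking means.* By (3) and (5),

$$
\ell\max_B\sum_{G\in B}\lambda(G)\lesssim Mdu\log\|\mathbf f\|-\log|W|+\sum_B\log^+|D_B| .
$$

Take means, apply Jensen's formula to $W$, and divide by $\ell$:

$$
\Big\langle\max_B\sum_{G\in B}\lambda(G)\Big\rangle+\frac1\ell N_W\le(1+\delta)\,du\,H\,T_f+o(T_f). \tag{6}
$$

Since $N_W\ge0$, the lemma follows. ∎

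## 4. Proof of the Theorem

Fix $\delta>0$. Lemma 2 gives one system $P_0,\dots,P_n$ for each permutation $\tau$. Apply Lemma 1 to these finitely many systems, with a single $u$ so large that

$$
w(u)\ge\frac{uH(u)}{(1+\delta)(n+1)}
$$

for all of them. This gives bases $B_\tau$ of $R_u$. At each point some permutation puts the $\lambda(Q_j)$ in nonincreasing order, so

$$
\sum_{j=1}^q\lambda(Q_j)\lesssim\kappa\,\max_\tau\sum_{G\in B_\tau}\lambda(G),
\qquad\kappa=\frac{(1+\delta)\Delta(n+1)}{uH(u)}. \tag{7}
$$

Jensen's formula gives $\langle\lambda(Q_j)\rangle\ge dT_f-N_{Q_j}-O(1)$. Taking means in (7) and applying Lemma 3, we obtain

$$
qd\,T_f-\sum_{j=1}^qN_{Q_j}\le(1+\delta)^2\Delta(n+1)\,d\,T_f+o(T_f).
$$

Divide by $d$, and choose $\delta$ so that $(1+\delta)^2\Delta(n+1)<\Delta(n+1)+\varepsilon$. This proves the Theorem. ∎

## 5. A complement: truncation

Let $N^{[L]}_g$ count the zeros of $g$ with multiplicities truncated at $L$. A truncated form of the Theorem is stated in the final remark of [Q2], and with an explicit level in [QC]. Our proof also gives truncation, although we do not estimate the level.

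**Proposition.** *There is an integer $L$, depending on $f$, the $Q_j$ and $\varepsilon$, such that the Theorem holds with $N^{[L]}_{Q_j(\mathbf f)}$ in place of $N_{Q_j(\mathbf f)}$.*

*Proof.* The normalization in §2 is still allowed, because $N^{[L]}_{g^k}\le kN^{[L]}_g$ and $N^{[L]}_{ag}\le N^{[L]}_g+N_a$. Keep the bases $B_\tau$ and $C_{B_\tau}$ and the Wronskian $W$ used in §4. Choose a positive integer $L\ge\max_k|\alpha_k|$.

For nonzero homogeneous $G\in R$, put

$$
\mu(G)=(\operatorname{ord}_YG-L)^+,
$$

regarded as a function of the irreducible analytic hypersurface $Y\subset\mathbb C^m$. Now let $\lesssim$ mean inequality up to a finite sum of terms $|\operatorname{ord}_Ya|$, with $a\in K^*$ independent of $Y$. Such an error has counting function $o(T_f)$.

The function $\mu$ obeys rules (a)–(d). Rules (a) and (c) are clear, and (d) holds because $\mathbf f$ is reduced. Rule (b) holds because $\operatorname{ord}_YG\gtrsim0$ and

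$$
(x+y-L)^+\ge(x-L)^++(y-L)^+\qquad(x,y\ge0).
$$

Our choices of parameters and bases did not involve $\lambda$, and (5) and (7) were derived from (a)–(d) alone. So both hold for $\mu$.

For $0\ne g\in V$ we have $\operatorname{ord}_Y\partial^{\alpha_k}g\ge\operatorname{ord}_Yg-L$ and $\operatorname{ord}_Y\partial^{\alpha_k}g\gtrsim0$. Expanding the Wronskian of $C_{B_\tau}$ therefore gives

$$
\operatorname{ord}_YW\gtrsim\sum_{g\in C_{B_\tau}}\mu(g)\qquad\text{for every }\tau.
$$

With (5) and (7), this yields $\sum_j\mu(Q_j)\lesssim(\kappa/\ell)\operatorname{ord}_YW$. In terms of counting functions,

$$
\sum_{j=1}^q\big(N_{Q_j}-N^{[L]}_{Q_j}\big)\le\frac\kappa\ell N_W+o(T_f).
$$

On the other hand, using (6) instead of Lemma 3 in §4 gives

$$
qd\,T_f-\sum_{j=1}^qN_{Q_j}+\frac\kappa\ell N_W\le(1+\delta)^2\Delta(n+1)\,d\,T_f+o(T_f).
$$

Add the last two inequalities and conclude as before. ∎
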